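\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}

\newcommand\oo{\mathcal O}
\newcommand\W{\mathcal W}
\newcommand\Pic{\mathrm{Pic}}
\newcommand\Ext{\mathrm{Ext}}
\newcommand\Hom{\mathrm{Hom}}
\newcommand\Cliff{\mathrm{Cliff}}
\newcommand\gon{\mathrm{gon}}
\newcommand\step[1]{\medskip\noindent{\em #1}\par\smallskip}

\begin{document}

\title[Lazarsfeld-Mukai bundles on abelian surfaces]{Lazarsfeld-Mukai bundles on abelian surfaces and a conjecture of Green}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be an ample line bundle of genus $g$ on a complex abelian surface $S$. We make no assumption on the Picard number of $S$ or on the divisibility of $L$. For $g\geq 13$ we determine all the integers that occur as the gonality of a smooth curve in $|L|$. They form an interval with at most three elements, whose endpoints are read off from the N\'eron-Severi lattice. In particular, we decide exactly when the gonality is constant, which is the abelian counterpart of the problem of Harris and Mumford for $K3$ surfaces. For $g>100$ we compute the dimension of every variety of pencils $W^1_d(C)$ of a general curve $C\in|L|$. We deduce that $C$ satisfies Green's Conjecture, unless possibly when one of its minimal pencils is pulled back from an elliptic quotient of $S$.
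\end{abstract}

\maketitle

\section{Introduction}
The special linear series of a curve on a $K3$ surface are largely governed by the surface, and Lazarsfeld-Mukai bundles (LM bundles in the sequel) are the means of passing from one to the other \cite{La}. Green and Lazarsfeld \cite{GL} used them to show that the Clifford index is constant in a linear system. The constancy of the gonality, predicted by Harris and Mumford, was settled together with its exceptions by Donagi and Morrison \cite{DM}, Ciliberto and Pareschi \cite{CP} and Knutsen \cite{Kn}. Aprodu and Farkas \cite{AF} bounded the dimension of the varieties of pencils, and obtained Green's Conjecture for curves on any $K3$ surface. The lifting of series of higher dimension was studied by Lelli-Chiesa \cite{LC}; see \cite{Sh,Ha} for recent progress.

It is natural to ask for the same theory on the other surfaces with trivial canonical bundle. On an abelian surface, LM bundles were used by Paris \cite{Pa}. Knutsen, Lelli-Chiesa and Mongardi \cite{KLM} and Bayer and Li \cite{BL} treated the primitive linear system of a general abelian surface, where the gonality turns out not to be constant. The work closest to ours is that of Moretti \cite{Mo}. He computed the gonality and the dimension of $W^1_d(C)$ for general curves in non-primitive linear systems on simple abelian surfaces, and derived Green's Conjecture for them.

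In this paper we allow every abelian surface and every ample class, and as regards the gonality we consider all the smooth curves in the linear system. Let $L$ be an ample line bundle on an abelian surface $S$ such that $|L|$ contains a smooth curve, and let $g=L^2/2+1$ be its genus. We set
\begin{align*}
e&:=\min\{\,2\,\Sigma\cdot L\ \mid\ \Sigma\subset S \text{ is an elliptic curve}\,\},\\
m&:=\min\{\,N\cdot(L-N)\ \mid\ N \text{ and } L-2N \text{ are ample},\ N^2\geq 4\,\},
\end{align*}
where the minimum of the empty set is $\infty$. Our first result is the following:

\begin{thm}\label{gonality}
Assume $g\geq 13$, and set
$$
k_-:=\min\Big\{\Big\lfloor \frac g2\Big\rfloor,\ m,\ e\Big\},\qquad
k_+:=\min\Big\{\Big\lfloor \frac {g+3}2\Big\rfloor,\ m+2,\ e\Big\}.
$$
An integer $k$ is the gonality of a smooth curve in $|L|$ if and only if $k_-\leq k\leq k_+$. A general curve in $|L|$ has gonality $k_+$.

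In particular, the gonality is constant if and only if $e\leq\min\{\lfloor g/2\rfloor,m\}$.
\end{thm}

The lower bound $k_-$ is a direct consequence of Bogomolov's inequality, along the lines of \cite{Re,DM}. The substance of the theorem is the value for a general curve and the existence of the special curves. For a general curve we then treat pencils of all degrees.

\begin{thm}\label{dimension}
Assume $g>100$ and let $C\in|L|$ be general. Then, for $k_+\leq d\leq g-1$,
$$
\dim W^1_d(C)=\max\{\,2d-g-2,\ d-m-2,\ d-e+1\,\}.
$$
\end{thm}

Green's Conjecture predicts that the Koszul cohomology group $K_{p,2}(C,\omega_C)$ vanishes for $p<\Cliff(C)$. Together with a criterion of Aprodu, Theorem \ref{dimension} gives an abelian counterpart of the theorem of Aprodu and Farkas.

\begin{thm}\label{green}
Assume $g>100$ and $k_+<e$. Then a general curve $C\in|L|$ has Clifford index $k_+-2$ and satisfies Green's Conjecture.
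\end{thm}

The condition $k_+<e$ says that no minimal pencil of $C$ comes from an elliptic quotient of $S$, and it is automatic if $S$ is simple. If $k_+=e$, the curve $C$ has infinitely many minimal pencils, and we do not prove Green's Conjecture in that case. Nor do we treat series of dimension $r\geq 2$. The bounds on the genus come from our estimates and are probably not optimal.

There are two differences with the $K3$ case. The first is that the line bundles on $S$ have moduli. A pencil on $S$ with $N^2$ base points can be moved so that all but two of them lie on a given curve $C$. This is the source of the term $m+2$; we prove it by splitting the base locus, which is a canonical divisor on a member of the pencil, into two rigid halves. The second difference is that $H^1(S,\oo_S)\neq0$. An LM bundle $E$ may then have more sections than its Euler characteristic, which spoils the usual count of parameters. We control this by means of the Harder-Narasimhan filtration of a non-split extension of $E$ by $\oo_S$. Extensions by $\oo_S$ also play a role in \cite{KLM,BL}, while the overall plan of counting pairs (curve, pencil) according to their LM bundles is that of \cite{CP,AF}.

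The paper is arranged as follows. Section 2 deals with LM bundles on abelian surfaces and their extensions by $\oo_S$. In Section 3 we count and construct the pencils that are cut out from the surface. Theorem \ref{gonality} is proved in Section 4, and Theorems \ref{dimension} and \ref{green} in Section 5.

\subsection{Notation and preliminaries}
We work over $\mathbb C$ and keep $S$, $L$, $g$, $e$, $m$ as above. We often write line bundles additively, and we set
$$n:=L^2/2=g-1,\qquad \rho(d):=2d-g-2=2d-n-3.$$
Thus $\dim|L|=n-1$. Since $(L-2N)^2=2n-4N\cdot(L-N)$, either $m<n/2$ or $m=\infty$. We denote by $\{L\}$ the smooth variety of all curves numerically equivalent to $L$. Translation gives a finite surjective map $S\times|L|\to\{L\}$, so a locus defined by a condition on the abstract curve has the same codimension in $|L|$ and in $\{L\}$.

We recall some facts from \cite[Chapters 4 and 10]{BiL}. Effective divisors on $S$ are nef. A class $N$ with $N^2>0$ and $N\cdot L>0$ is ample, and then $h^0(N)=N^2/2$ and $h^1(N)=h^2(N)=0$. A non-zero effective divisor of square zero is a sum of translates of one elliptic curve. If $N$ is ample and $N^2\geq4$, then either $N\equiv\Sigma'+\frac{N^2}{2}\Sigma$ for two elliptic curves with $\Sigma\cdot\Sigma'=1$, or two general members of $|N|$ are smooth and meet transversally. Moreover, the tensor product of two ample line bundles is globally generated \cite{BS}.

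Stability always means slope stability with respect to $L$. The Mukai vector of a sheaf $G$ is $v(G)=(\mathrm{rk}\,G,c_1(G),\chi(G))$, and the Mukai pairing is
$$\langle (r,D,\chi),(r',D',\chi')\rangle=D\cdot D'-r\chi'-r'\chi,$$
so that $\langle v(G),v(G')\rangle=-\chi(G,G')$. A semistable torsion free sheaf $G$ satisfies Bogomolov's inequality $v(G)^2\geq0$. If it has rank $r$ and slope $\mu$, the Hodge Index Theorem then gives
\begin{equation}\label{bog}
\chi(G)\leq\frac{c_1(G)^2}{2r}\leq\frac{r\mu^2}{4n}.
\end{equation}
Conversely, every $v$ of positive rank with $v^2\geq0$ is the Mukai vector of a semistable torsion free sheaf (Mukai \cite{Mu}, Yoshioka \cite{Yo}).

Finally, we will use the following criterion.
\begin{thm}[\cite{Ap}; \cite{HR,Vo}]\label{aprodu}
Let $C$ be a smooth curve of genus $g$ and gonality $k\geq3$. Assume that either $k\leq g/2+1$ and $\dim W^1_{k+j}(C)\leq j$ for $0\leq j\leq g-2k+2$, or $k=(g+3)/2$. Then $\Cliff(C)=k-2$ and $C$ satisfies Green's Conjecture.
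\end{thm}

\section{Lazarsfeld-Mukai bundles and their extensions}
Let $C\in|L|$ be smooth and let $A$ be a base point free line bundle of degree $d$ on $C$ with $h^0(A)=2$. Every pencil computing the gonality is of this kind. The LM bundle $E=E_{C,A}$ is the dual of the kernel of $H^0(A)\otimes\oo_S\to A$, and sits in an exact sequence
$$
0\to H^0(A)^\vee\otimes\oo_S\to E\to\omega_C\otimes A^\vee\to0.
$$
The zero schemes of the non-zero sections in $H^0(A)^\vee$ are the divisors of $|A|$. One has
$$
\det E=L,\quad c_2(E)=d,\quad\chi(E)=n-d,\quad v(E)^2=4d-2n,\quad h^2(E)=0.
$$
Restriction of extensions to $H^0(A)^\vee\otimes\oo_S$ gives an injection
\begin{equation}\label{four}
H^1(E)^\vee\simeq\Ext^1(E,\oo_S)\hookrightarrow H^0(A)\otimes H^1(\oo_S),
\end{equation}
as one sees from the sequence defining $E^\vee$. In particular, $h^1(E)\leq4$.

By a \emph{family of degree $d$} we mean an irreducible locally closed subset $\W$ of the relative Picard variety over the smooth curves in $|L|$, consisting of pairs $(C,A)$ as above.

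\begin{lem}\label{cut}
If $E_{C,A}$ is not stable, there exist a line bundle $N$ with $N\cdot L\leq n$ and a pencil $U\subset H^0(N)$ without fixed components such that $|A|$ is the moving part of the restriction of $U$ to $C$. Moreover, $d\geq N\cdot(L-N)$.
\end{lem}
\begin{proof}
There is an exact sequence $0\to M\to E\to N\otimes I_\xi\to0$, where $M$ is a line bundle with $M\cdot L\geq n$ and $\xi$ is finite. Hence $N\cdot L\leq n$ and $d\geq M\cdot N$. A section of $M$ vanishes along a curve, so $H^0(A)^\vee$ maps injectively onto a pencil $U\subset H^0(N)$. Since $H^0(A)^\vee$ generates $E$ off $C$, the only possible fixed component of $U$ is $C$, and this is excluded by $N\cdot L<L^2$. Finally, the non-zero map $H^0(A)^\vee\otimes\oo_C\to N|_C$ factors through the image of $H^0(A)^\vee\otimes\oo_C$ in $E|_C$, which is isomorphic to $A$.
\end{proof}

Stable bundles of rank $2$ with determinant $L$ and $c_2=d$ form a smooth moduli space of dimension $4d-2n$. The pair $(C,A)$ is determined by $E$ together with a $2$-dimensional subspace of $H^0(E)$. Assume that the LM bundles of a family $\W$ are stable, satisfy $h^1(E)=i$ and fill a subset $\mathcal B$ of the moduli space. Then
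\begin{equation}\label{count}
\dim\W\leq\dim\mathcal B+2(n-d+i-2).
\end{equation}
In particular,
\begin{equation}\label{expected}
\dim\W\leq 2d-4=n-1+\rho(d)\qquad\text{if } i=0.
\end{equation}
The next lemma is our tool for the case $i>0$.

\begin{lem}\label{slopes}
Let $G$ be a semistable torsion free sheaf of rank $2$ with $c_1(G)\equiv L$, and let
$$0\to\oo_S\to\widetilde G\to G\to0$$
be a non-split extension. Denote by $\mu_1\geq\mu_2\geq\mu_3$ the slopes of the Harder-Narasimhan factors of $\widetilde G$, each repeated according to its rank. Then:
\begin{itemize}
\item[(i)] one has $\mu_1\leq n$ and $\mu_1^2+\mu_2^2+\mu_3^2\leq2n^2-2y(n-y)$, where $y:=\min\{\mu_3,n/2\}$;
\item[(ii)] if the last factor has rank $1$, its determinant is effective and non-trivial.
\end{itemize}
\end{lem}
\begin{proof}
The sheaf $\widetilde G$ is an extension of semistable sheaves of slopes $0$ and $n$, so $\mu_1\leq n$ and $\sum\mu_j=2n$. If $\mu_3\leq n/2$, convexity gives $\mu_1^2+\mu_2^2\leq n^2+(n-\mu_3)^2$. If $\mu_3\geq n/2$, summing the inequalities $(\mu_j-n/2)(n-\mu_j)\geq0$ gives $\sum\mu_j^2\leq3n^2/2$. This proves (i).

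Let $N\otimes I_\xi$ be the last factor. Its slope is less than $n$, hence it is not a quotient of $G$ and the composition $\oo_S\to N\otimes I_\xi$ is non-zero. If $N$ were trivial, this map would be an isomorphism and the extension would split.
\end{proof}

\begin{prop}\label{vanishing}
Assume $n\geq12$ and $e>6$. If $G$ is a semistable torsion free sheaf of rank $2$ with $c_1(G)\equiv L$ and $v(G)^2\leq6$, then $H^1(G)=0$.
\end{prop}
\begin{proof}
Otherwise there exists an extension $\widetilde G$ as in Lemma \ref{slopes}, with $\chi(\widetilde G)=\chi(G)$. By applying (\ref{bog}) to its factors, we find
\begin{equation}\label{lower}
v(G)^2=2n-4\chi(G)\geq2n-\frac1n\sum\mu_j^2\geq\frac{2y(n-y)}{n}.
\end{equation}
Since $v(G)^2\leq6$ is congruent to $2n$ modulo $4$ and $n\geq12$, we have $v(G)^2<n/2$. Therefore $y=\mu_3<n/2<\mu_2$, and the last factor has rank $1$. Its determinant $N$ is effective and non-trivial, and $N\cdot L=y$.

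If $N^2>0$, then $y^2\geq4n\geq48$, and (\ref{lower}) gives $v(G)^2>y>6$. If $N^2=0$, then $y\geq e/2\geq4$. In this case the last factor has Euler characteristic at most $0$, so the term $\mu_3^2$ can be omitted from the sum in (\ref{lower}). We obtain $v(G)^2\geq2y-y^2/n>3y/2\geq6$. Both cases contradict the hypothesis.
\end{proof}

\section{Pencils cut out from the surface}
An elliptic curve $\Sigma\subset S$ through the origin defines, for every smooth $C\in|L|$, a cover $C\to S/\Sigma$ of degree $\Sigma\cdot L$. We call $A$ \emph{elliptic} if it is the pullback of a line bundle of degree $2$ on such a quotient. Thus $\gon(C)\leq e$ and $\dim W^1_e(C)\geq1$ for every smooth $C\in|L|$. Elliptic pencils have degree at least $e$, and on a fixed curve those of a given degree depend on at most one parameter.

\begin{prop}\label{unstable}
Let $\W$ be a family of degree $d$ such that, for all $(C,A)\in\W$, the bundle $E_{C,A}$ is not stable and $A$ is not elliptic. Set $m':=\min\{m,n/2\}$. Then
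$$d\geq m'\qquad\text{and}\qquad\dim\W\leq n-1+(d-m'-2).$$
\end{prop}
\begin{proof}
Let $N$ and $U$ be as in Lemma \ref{cut}. We resolve the map $S\dashrightarrow\mathbb P^1$ defined by $U$ and take its Stein factorization through a cover $\Gamma\to\mathbb P^1$, of degree $a$ say. The curve $\Gamma$ is dominated by $S$, so it has genus at most $1$. If it had genus $1$, the equality $h^0(A)=2$ would force $a=2$ and $A$ would be elliptic. Hence $\Gamma$ is rational, and $h^0(A)=2$ forces $a=1$. In other words, a general member of $U$ is integral. Since an elliptic curve on $S$ does not move in a linear pencil, $N$ is ample and $h:=N^2/2\geq2$.

We have $(L-2N)\cdot L\geq0$. Thus either $L-2N$ is ample and $N\cdot(L-N)\geq m$, or $(L-2N)^2\leq0$ and $N\cdot(L-N)\geq n/2$. In both cases
\begin{equation}\label{mprime}
d\geq N\cdot(L-N)\geq m'.
\end{equation}

Let $b_j$ be the multiplicities of the base points of $U$, including the infinitely near ones, and set $\delta:=\sum\binom{b_j}{2}$. A general member of $U$ has geometric genus $h+1-\delta$. The numerical class of $N$ and the integer $\delta$ take countably many values, so we may fix them in order to bound $\dim\W$.

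First we count the pencils $U$. Integral curves of geometric genus $\gamma$ on $S$ depend on at most $\gamma$ parameters, because the normal sheaf of the normalization map, modulo torsion, is a subsheaf of the canonical bundle (cf. \cite{AC}). The pencils containing a given curve form a $\mathbb P^{h-2}$. By counting pairs consisting of a pencil and a general member of it, we see that $U$ depends on at most
\begin{equation}\label{pencils}
(h+1-\delta)+(h-2)-1=N^2-2-\delta
\end{equation}
parameters. Translations act transitively on the line bundles numerically equivalent to $N$, so the pencils with $2N\simeq L$ depend on at most $N^2-4-\delta$ parameters.

Now we fix $U$, with base scheme $Z$, and count the curves. Let $J$ index the base points lying on $C$ and its strict transforms. They define a curvilinear subscheme $T\subset Z\cap C$ of length $|J|$, and only finitely many such $T$ arise from $U$. Since $d=N\cdot L-\sum_{j\in J}b_j$ and $\sum(b_j-1)\leq\delta$, we have $|J|\geq N\cdot L-d-\delta$. The class $L-N$ is ample, as $(L-N)^2\geq N^2$ and $(L-N)\cdot L>0$. The Koszul resolution
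\begin{equation}\label{koszul}
0\to\oo_S(L-2N)\to\oo_S(L-N)^{\oplus2}\to I_Z(L)\to0
\end{equation}
then gives $h^1(I_T(L))\leq h^1(I_Z(L))=h^0(2N-L)$. The last number is $1$ if $2N\simeq L$, and $0$ otherwise. Therefore $C$ lies in one of finitely many linear systems of dimension at most
$$n-1-N\cdot L+d+\delta+h^0(2N-L).$$
By adding the number of parameters of $U$, we obtain in both cases
$$\dim\W\leq n-1+d-N\cdot(L-N)-2,$$
and we conclude by (\ref{mprime}).
\end{proof}

The next result shows that this count is sharp.

\begin{prop}\label{existence}
Assume that $m$ is finite and $m\leq e$. Then:
\begin{itemize}
\item[(a)] some smooth curve in $|L|$ has gonality at most $m$;
\item[(b)] the smooth curves of gonality at most $m+1$ form a locus of codimension at most $1$ in $|L|$;
\item[(c)] every smooth curve in $|L|$ has gonality at most $m+2$.
\end{itemize}
\end{prop}
\begin{proof}
Let $N$ compute $m$, and set $h:=N^2/2$. We cannot have $N\equiv2\Sigma+\Delta$ with $\Sigma$ elliptic and $\Delta$ effective and non-zero, since this would give
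$$m-2\Sigma\cdot L=\Delta\cdot(L-2N+\Delta)>0.$$
Hence two general sections $s_1,s_2\in H^0(N)$ define smooth curves $D_1,D_2$ meeting transversally in a set $Z$ of $2h$ points. Let $U$ be the pencil that they span, and set $D:=D_1$. The pencils in line bundles numerically equivalent to $N$ are parametrized by a Grassmann bundle $\mathcal Y$ over a component of $\Pic(S)$, which is smooth of dimension $2h-2$. On an analytic neighbourhood of $U$ in $\mathcal Y$, the base points define holomorphic maps $z_1,\dots,z_{2h}$ to $S$.

\step{STEP I: There is a partition $Z=Z_1\sqcup Z_2$ into sets of $h$ points such that $h^0(\oo_D(Z_1))=h^0(\oo_D(Z_2))=1$.}
The curve $D$ has genus $h+1$ and $Z$ is a canonical divisor on it, so $Z$ imposes exactly $h$ conditions on $H^0(\omega_D)$. Choose $h$ points $Z_1\subset Z$ imposing independent conditions. Then $h^0(\oo_D(Z_2))=h^0(\omega_D(-Z_1))=1$, and $h^0(\oo_D(Z_1))=1$ by Riemann-Roch. Note that a section of $\omega_D=N|_D$ vanishing on $Z_1$, or on $Z_2$, is a multiple of $s_2|_D$.

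\step{STEP II: There is a curve $C_0\in\{L\}$ that contains $Z$, is smooth along $Z$, and is tangent to $D_i$ at the points of $Z_i$ for $i=1,2$.}
Let $M$ be a general line bundle numerically equivalent to $L-N$. We claim that, for every $z\in Z\setminus Z_i$, the set $Z_i\cup\{z\}$ imposes independent conditions on $H^0(M)$. Since $M-N$ is ample, the map $H^0(M)\to H^0(M|_D)$ is onto. If the claim failed, by Serre duality $\oo_D(Z_i+z)\otimes(N-M)|_D$ would have a section. As $(M-N)|_D$ is effective, it would be the class of a subdivisor of a member of $|Z_i+z|$. This linear system has dimension at most $1$ by Step I, so such classes depend on at most one parameter. On the other hand, $\Pic^0(S)\to\Pic^0(D)$ has finite kernel because $D$ is ample. This contradicts the generality of $M$.

By the claim, there exist $t_1,t_2\in H^0(M)$ such that $t_i$ vanishes on $Z_i$ and at no other point of $Z$. We let $C_0$ be the zero divisor of $s_1t_2-s_2t_1$.

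\step{STEP III: The differential $T_U\mathcal Y\to\bigoplus_{z\in Z}T_zS/T_zC_0$ of $(z_1,\dots,z_{2h})$ is injective.}
Represent a vector in the kernel by a first order deformation of $(N,s_1,s_2)$. It induces a deformation of $D$, that is, a section $\nu\in H^0(N|_D)$. Each point of $Z_1$ moves in a direction tangent to $D$, hence $\nu$ vanishes on $Z_1$ and is a multiple of $s_2|_D$. After changing the basis of the deformed pencil, we may thus assume that $D$, $N$ and $s_1$ do not move. The deformation of $s_2$ is then a section $s_2'\in H^0(N)$. It vanishes on $Z_2$, because these points move in directions tangent to $D_2$. Again by Step I, its restriction to $D$ is a multiple of $s_2|_D$. Hence $s_2'\in U$ and the tangent vector is zero.

\step{STEP IV: Conclusion.}
The line bundle $M=N+(M-N)$ is globally generated. By (\ref{koszul}) the same holds for $I_Z(M+N)$, so a general $C\in|I_Z(M+N)|$ is smooth. The property in Step III is open, so it holds with $C$ in place of $C_0$.

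For $C'\in\{L\}$ near $C$ and $U'\in\mathcal Y$ near $U$, let $F_j(U',C')$ be the value at $z_j(U')$ of a local equation of $C'$, chosen holomorphically in $C'$. No member of $U'$ contains $C'$, since $N\cdot L<L^2$. Therefore, if $l$ of the functions $F_j$ vanish at $(U',C')$, then
$$\gon(C')\leq N\cdot L-l=m+2h-l.$$
All of them vanish at $(U,C)$, and this proves (a). By Step III, after renumbering, the differential of $(F_1,\dots,F_{2h-2})$ with respect to $U'$ is invertible at $(U,C)$. The implicit function theorem gives, for every $C'$ near $C$, a pencil $U'(C')$ at which these $2h-2$ functions vanish. This proves (c) for a general curve, and hence for all smooth curves by semicontinuity. The single further equation $F_{2h-1}(U'(C'),C')=0$ is satisfied by $C$, and this proves (b).
\end{proof}

\section{The gonalities in a linear system}
\begin{proof}[Proof of Theorem \ref{gonality}]
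Recall that $n\geq12$, and that $\lfloor g/2\rfloor=\lceil n/2\rceil$.

\step{STEP I: Every smooth $C\in|L|$ satisfies $k_-\leq\gon(C)\leq k_+$.}
Let $A$ be a minimal pencil, of degree $d$. If $d<n/2$, then $v(E_{C,A})^2<0$ and $E_{C,A}$ is not stable. Either $A$ is elliptic and $d\geq e$, or $d\geq m$ by Proposition \ref{unstable}. This gives the lower bound. For the upper bound, we know that $\gon(C)\leq\lfloor(g+3)/2\rfloor$ and $\gon(C)\leq e$. If $m+2<e$, we apply Proposition \ref{existence}(c).

\step{STEP II: If $d<e$ and $\rho(d)<0$, every family $\W$ of degree $d$ satisfies}
\begin{equation}\label{small}
\dim\W\leq n-1+\max\{\,\rho(d),\ d-\min\{m,n/2\}-2\,\}.
\end{equation}
We may shrink $\W$ so that its LM bundles are either all stable or all non-stable. No pencil of degree $d$ is elliptic, so the second case is covered by Proposition \ref{unstable}. In the first case, $0\leq v(E)^2=4d-2n\leq4$. In particular $e>d\geq6$, and Proposition \ref{vanishing} gives $h^1(E)=0$. We conclude by (\ref{expected}).

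If $d<k_+$, the maximum in (\ref{small}) is negative, since $d\leq n/2+1$ and $d\leq m+1$. Hence a general curve in $|L|$ has gonality $k_+$.

\step{STEP III: The value $k_-$ occurs.}
If $k_-=e$, then $k_-=k_+$ and there is nothing to prove. Assume $k_-<e$. If $m$ is finite, then $k_-=m$ and we apply Proposition \ref{existence}(a).

Let $m=\infty$, so that $6\leq k_-=\lceil n/2\rceil<e$. Take a semistable torsion free sheaf $E$ with Mukai vector $(2,L,\lfloor n/2\rfloor)$, twisted so that $\det E=L$. Then $v(E)^2\in\{0,2\}$ and $c_2(E)=k_-$. The sheaf $E$ is locally free, since otherwise $v(E^{\vee\vee})^2\leq v(E)^2-4<0$. The kernel $G$ of any surjection from $E$ to the structure sheaf of a point is semistable, and $v(G)^2=v(E)^2+4\leq6$. Proposition \ref{vanishing} yields $H^1(G)=0$, so $E$ is globally generated. For a general $2$-dimensional subspace $V\subset H^0(E)$, the map $V\otimes\oo_S\to E$ therefore drops rank by one along a smooth curve $C\in|L|$. Its dual is an exact sequence
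$$0\to E^\vee\to V^\vee\otimes\oo_S\to A\to0,$$
where $A$ is a line bundle of degree $k_-$ on $C$. As $H^0(E^\vee)=0$, we have $h^0(A)\geq2$.

\step{STEP IV: If $k_+=k_-+2$, the value $k_-+1$ occurs.}
In this situation either $k_-=m$, or $m=\infty$, the genus is odd and $k_-=n/2$. In both cases, (\ref{small}) shows that the curves of gonality $k_-$ have codimension at least $2$ in $|L|$. It is thus enough to show that those of gonality at most $k_-+1$ have codimension at most $1$. In the first case this is Proposition \ref{existence}(b). In the second case they form the preimage of the Hurwitz divisor $\mathcal M^1_{g,(g+1)/2}$ in the smooth stack $\mathcal M_g$, and this preimage is non-empty by Step III.

\medskip
Since $k_+\leq k_-+2$, all the values in the interval occur. Finally, $k_-=k_+$ holds if and only if $k_-=e$, which is the last assertion.
\end{proof}

\begin{ex}
Assume that the N\'eron-Severi group of $S$ is generated by an ample class $H$, and let $L=aH$ with $g\geq13$. Then $e=\infty$. If $H^2\geq4$ and $a\geq3$, the gonalities in $|L|$ are $(a-1)H^2+j$ for $j=0,1,2$. If $H^2=2$ and $a\geq5$, they are $4a-8+j$ for $j=0,1,2$. In all the other cases $m=\infty$, and they are the integers from $\lfloor g/2\rfloor$ to $\lfloor(g+3)/2\rfloor$.
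\end{ex}

\begin{rem}
By Lemma \ref{cut}, complete base point free pencils of degree $d<(g-1)/2$ are contained in the restriction of a linear system on $S$, as in the conjecture of Donagi and Morrison. However, the inequality between Clifford indices required by that conjecture (cf. \cite{DM,LC}) fails for the line bundle $N$ of Proposition \ref{existence}. Indeed, $\Cliff(N|_C)=m+2$, while the pencils cut out by $N$ that we have constructed have Clifford index at most $m$.
\end{rem}

\section{Varieties of pencils and Green's Conjecture}
For larger $d$ we no longer know that stable LM bundles have $h^1=0$. We will show that those with $h^1>0$ are too few to affect the dimension of $W^1_d(C)$. The first lemma, which is in the spirit of the theorems of Martens and Mumford and holds for any curve, limits the degrees to be considered.

\begin{lem}\label{martens}
Let $C$ be a smooth curve of genus $g$ and let $d\leq g-1$. Let $W$ be a component of $W^1_d(C)$ whose general member $A$ is base point free with $h^0(A)=2$. If $\dim W>\rho(d)$, then $\dim W\leq g-1-d$.
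\end{lem}
\begin{proof}
Set $\chi:=g-1-d$. The Petri map of $A$ is not injective, so $h^0(\omega_C-2A)>0$ by the base point free pencil trick. If $\chi=0$, then $W$ is finite. Otherwise $\omega_C-2W$ is the Abel-Jacobi image of a subvariety of the symmetric product $C_{2\chi}$. By generic smoothness, there is a divisor $Z\in|\omega_C-2A|$ such that the tangent space $T\subset H^1(\oo_C)$ to the reduced variety $W$ at $A$ annihilates $H^0(\omega_C-Z)$. The latter space has dimension at least $g-2\chi$.

Choose $s\in H^0(A)$ with no zeros on $Z$. The space $T$ also annihilates $s\cdot H^0(\omega_C-A)$, which lies in the image of the Petri map and has dimension $\chi+2$. The two subspaces of $H^0(\omega_C)$ intersect in $s\cdot H^0(\omega_C-A-Z)\simeq H^0(A)$, which has dimension $2$. Hence their sum has dimension at least $g-\chi$, and $\dim T\leq\chi$.
\end{proof}

From now on we set $\kappa:=\min\{m+2,e\}$.

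\begin{lem}\label{degree}
Every non-zero effective divisor $N$ on $S$ satisfies $N\cdot L\geq\min\{\kappa/2,n/4\}$.
\end{lem}
\begin{proof}
If $N^2=0$, then $N\cdot L\geq e/2$. Otherwise $N':=2N$ is ample and $N'^2\geq8$. If $L-2N'$ is ample, then $N'\cdot L\geq m+N'^2\geq\kappa$. If it is not, then either $(L-2N')^2\leq0$ or $(L-2N')\cdot L\leq0$, and both inequalities imply $N'\cdot L\geq n/2$.
\end{proof}

\begin{prop}\label{stable}
Assume $n\geq100$. Let $\W$ be a family of degree $d$ whose LM bundles are stable, and assume that $\chi:=n-d\geq(n-2)/3$. Then
$$\dim\W\leq n-1+\max\{\rho(d),\,d-\kappa\}.$$
\end{prop}
\begin{proof}
Set $\sigma:=\max\{0,\chi+3-\kappa\}$, so that the maximum in the statement equals $\rho(d)+\sigma$. We have $33\leq\chi\leq n/2$, the second inequality being Bogomolov's. By Lemma \ref{degree}, every non-zero effective divisor $N$ satisfies
\begin{equation}\label{xzero}
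N\cdot L\geq x_0:=\max\{0,(\chi-\sigma)/2\},\qquad\text{and}\quad x_0\leq n/4.
\end{equation}
After shrinking $\W$, the number $i:=h^1(E)$ is constant. By (\ref{four}) and (\ref{expected}) we may assume $1\leq i\leq4$. Let $\mathcal B$ be as in (\ref{count}). The pairs $(E,[\epsilon])$, with $E\in\mathcal B$ and $[\epsilon]\in\mathbb P\,\Ext^1(E,\oo_S)$, depend on $\dim\mathcal B+i-1$ parameters. Let $\widetilde E$ be the extension defined by a general such pair. We denote by $v_j$ the Mukai vectors of its Harder-Narasimhan factors and by $r_j$ their ranks, and we set
$$R:=\sum r_j^2,\qquad P:=\chi+\sum_{j<l}\langle v_j,v_l\rangle.$$

\step{STEP I: One has $\dim\W\leq n-1+\rho(d)+R+7-P$.}
A semistable torsion free sheaf $G$ of rank $r$ has $\hom(G,G)\leq r^2$. The stack of such sheaves with Mukai vector $v$ therefore has, at $G$, dimension at most
$$\mathrm{ext}^1(G,G)-\hom(G,G)=v^2+\hom(G,G)\leq v^2+r^2.$$
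If $G_j$ and $G_l$ are Harder-Narasimhan factors with $j<l$, then $\Ext^2(G_l,G_j)\simeq\Hom(G_j,G_l)^\vee=0$. Hence the stack of filtered sheaves has relative dimension $\sum_{j<l}\langle v_j,v_l\rangle$ over the product of the stacks of the factors. Twisting by $\Pic^0(S)$ shows that the condition of having determinant $L$ lowers the dimension by $2$. Since $(\sum v_j)^2=2n-6\chi$, the stack $\mathfrak X$ of sheaves with determinant $L$ and the Harder-Narasimhan type of $\widetilde E$ satisfies
$$\dim\mathfrak X\leq(2n-6\chi)-\sum_{j<l}\langle v_j,v_l\rangle+R-2=2n-5\chi-P+R-2.$$

The sheaf $\widetilde E$ together with its section $\oo_S\to\widetilde E$ determines $(E,[\epsilon])$. This datum has no non-trivial automorphisms, because $E$ is simple, $\epsilon\neq0$ and $\Hom(E,\oo_S)=0$. By (\ref{four}), the coboundary map $H^0(E)\to H^1(\oo_S)$ is non-zero, so $h^0(\widetilde E)\leq h^0(E)=\chi+i$. It follows that
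$$\dim\mathcal B+i-1\leq\dim\mathfrak X+\chi+i,$$
that is, $\dim\mathcal B\leq2n-4\chi-P+R-1$. Now (\ref{count}) gives
$$\dim\W\leq 2d-4+R+2i-1-P,$$
and the claim follows from $i\leq4$.

\step{STEP II: One has $P+\sigma\geq R+7$.}
We distinguish three cases according to the number of factors.
\begin{itemize}
\item \emph{One factor.} Then $R=9$ and $P=\chi\geq33$.

\item \emph{Two factors.} Then $R=5$. Let $(1,N,\chi_1)$ be the Mukai vector of the factor of rank $1$, and set $x:=N\cdot L$. Since $\chi_1\leq N^2/2\leq x^2/4n$, we have
$$P=N\cdot(L-N)-\chi_1\geq x-\frac{3x^2}{4n}.$$
If this factor is the first one, then $2n/3<x\leq n$ by Lemma \ref{slopes}(i), and $P\geq n/4\geq25$. If it is the last one, then $x_0\leq x<2n/3$ by Lemma \ref{slopes}(ii) and (\ref{xzero}). The function $x-3x^2/4n$ is increasing on $[0,2n/3]$ and $x_0\leq n/4$, so $P\geq13x_0/16$. Hence $P+\sigma\geq13\chi/32>12$.

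\item \emph{Three factors.} Then $R=3$. If $N_1,N_2,N_3$ are their determinants, the Hodge Index Theorem and Lemma \ref{slopes}(i) give
$$P=\sum_{j<l}N_j\cdot N_l-\chi=n-\chi-\frac12\sum N_j^2\geq\frac n2-\chi+\frac{y(n-y)}{2n}.$$
Here $x_0\leq y\leq n/2$ by Lemma \ref{slopes}(ii) and (\ref{xzero}), so the last term is at least $3x_0/8$. Therefore
$$P+\sigma\geq\frac n2-\frac{13\chi}{16}\geq\frac{3n}{32}>9,$$
and the integer $P+\sigma$ is at least $10$.
\end{itemize}
Steps I and II together prove the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dimension}]
Denote by $f(d)$ the maximum in the statement. We first show that, for $C$ general and $d\leq g-1$, every component $W$ of $W^1_d(C)$ has dimension at most $f(d)$.

A general $A\in W$ has $h^0(A)=2$ by \cite[Lemma IV.3.5]{ACGH}. If it has a base point, then $\dim W\leq\dim W^1_{d-1}(C)+1$, and we conclude by induction on $d$ because $f(d-1)+1\leq f(d)$. So we may assume that $A$ is base point free, and also that $\dim W>\rho(d)$. Since $C$ is general, an open subset of $W$ lies in a family $\W$ of degree $d$ with $\dim\W=n-1+\dim W$. We shrink $\W$ so that one of the following holds for all its members.
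\begin{itemize}
\item The pencils are elliptic. Then $d\geq e$ and $\dim W\leq1\leq d-e+1$.
\item The pencils are not elliptic and their LM bundles are not stable. Proposition \ref{unstable} gives $\dim W\leq d-\min\{m,n/2\}-2$. If $m$ is finite, this is $d-m-2$. If $m=\infty$, then $0\leq\dim W\leq d-n/2-2$, which implies $\dim W<\rho(d)$ and is excluded.
\item The LM bundles are stable. Set $\chi:=n-d$. Lemma \ref{martens} gives
$$n-2\chi-2=\rho(d)+1\leq\dim W\leq\chi,$$
so $\chi\geq(n-2)/3$. By Proposition \ref{stable}, $\dim W\leq d-\kappa\leq f(d)$.
\end{itemize}

For the opposite inequality, let $d\geq k_+$. Then $W^1_d(C)$ is non-empty and has dimension at least $\max\{0,\rho(d)\}$. If $d\geq e$, adding base points to the pullbacks of degree $e$ gives $\dim W^1_d(C)\geq d-e+1$; this is trivially true for $d<e$. The term $d-m-2$ matters only if $m\leq e$ and $d\geq m+2$. In that case it is attained by adding base points to the pencil of Proposition \ref{existence}(c).
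\end{proof}

\begin{proof}[Proof of Theorem \ref{green}]
By Theorem \ref{gonality}, the curve $C$ has gonality $k:=k_+$. Since $k<e$, it equals $\min\{\lfloor(g+3)/2\rfloor,m+2\}$, and in particular $k\geq3$. If $k=(g+3)/2$, Theorem \ref{aprodu} applies directly. Otherwise $k\leq g/2+1$. Since $k\leq m+2$ and $k\leq e-1$, Theorem \ref{dimension} gives
$$\dim W^1_{k+j}(C)\leq\max\{\,2k+2j-g-2,\ j\,\}=j\qquad\text{for }0\leq j\leq g-2k+2,$$
and Theorem \ref{aprodu} applies again.
\end{proof}

\end{document}
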